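\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large A Short Analysis of 2D Advancing-Front Delaunay Mesh Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give a short proof of Sastry's theorem on Delaunay mesh refinement. His
algorithm splits the segments of a planar straight line graph (PSLG) in
proportion to the local feature size and then inserts off-center Steiner
vertices. For any $\theta^*<\pi/6$, it returns a {\em size-optimal} mesh, truly
or constrained Delaunay, with no angle below $\theta^*$ except ``across'' small
input angles. The original proof sorts the vertices into layers and follows
chains of ancestors through them. I replace this with one invariant: a Steiner
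vertex is never closer to a neighbor, relative to the local feature size, than
the splitting allows consecutive vertices of a segment to be. The invariant
gives termination, grading, and the absence of encroachment for both kinds of
mesh. It needs weaker hypotheses, more than halves the grading constant, and
holds in any order of insertion. I also give a short proof of the limiting
bounds $\arctan(\sin\phi/(2-\cos\phi))$ and $\pi/2+\phi/2$ for the angles
across a small input angle $\phi$, with a rate of convergence.
\end{abstract}

\section{Introduction}

Finite element and finite volume methods call for triangular meshes that follow
the boundary of a domain, avoid extreme angles, and use small elements only
where the geometry demands them. Delaunay refinement builds such a mesh from a
planar straight line graph (PSLG) by repeatedly inserting a Steiner vertex into
the circumcircle of a badly shaped triangle. The input segments cause most of
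the difficulty. When a new vertex would land too near a segment, or beyond it,
most algorithms split the segment instead. This creates short edges and lowers
the angle that can be guaranteed.

Sastry~\cite{S18} showed that all the splitting can be done in advance. He cuts
each segment so that the ratio of the local feature size to the length of a
subsegment lies between two large, nearly equal constants $A$ and $B$. His main
theorem says that refinement then never encroaches upon a subsegment, and that
it ends with a size-optimal mesh for any desired minimum angle
$\theta^*<\pi/6$. The only exceptions to the angle bound lie across small input
angles, and he bounds their angles as well.

His proof assigns the vertices to layers. It uses the rule that triangles with
the shortest edges are processed first to show that a vertex lies in a later
layer than its parent. It then sums edge lengths along chains of ancestors,
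once to exclude encroachment and again to obtain the grading. Constrained
meshes need a further group of lemmas.

In this paper, I prove the theorem without layers, ancestors, or priorities.
Call two points {\em crowded} if their distance is less than $1/B$ times the
local feature size at each of them. The proof rests on three observations.
\begin{enumerate}
\item Two initial vertices are crowded only across an input angle below $\pi/3$.
\item Encroachment upon a subsegment requires a crowded pair.
\item Splitting a triangle whose shortest edge is not crowded creates no
crowded edge.
\end{enumerate}
The algorithm skips triangles across small angles, so it never splits a
triangle whose shortest edge is crowded, and the theorem follows.

Section~2 reviews earlier work and identifies the ideas that I borrow.
Sections~3 and~4 give the definitions and the algorithm, and Section~5 contains
the analysis. No result of~\cite{S18} is assumed.

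\section{Related Work}

\subsection{Delaunay Mesh Refinement}

Chew's first algorithm~\cite{C89} cuts the segments into pieces of length about
$h$ and keeps all edges at least $h$ long. It reaches an angle of 30 degrees,
but its meshes are uniform. My proof follows the plan of Chew's, with the
constant $h$ replaced by a varying length.

Ruppert~\cite{R95} introduced the local feature size and obtained size-optimal
meshes for angles up to about 20.7 degrees. He proved by induction that the
feature size at a new vertex is at most a constant times its distance to the
earlier vertices. The circumcenter case of Lemma~\ref{lem:insert}(b) below is
his induction step. Spacing conditions of this kind also appear in the theory
of well-spaced points~\cite{T97}. Later analyses of graded refinement reached
about 26.45 degrees for truly Delaunay meshes~\cite{MPW05}, and 26.57
degrees~\cite{S02} and then 28.60 degrees~\cite{R11} for constrained ones.

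Off-centers are due to \"Ung\"or~\cite{U09}. Chernikov and
Chrisochoides~\cite{CC09} analyzed more general insertion points through their
distance from the circumcircle, and I treat off-centers in the same way.
Linardakis and Chrisochoides~\cite{LC08} refined segments in advance so that
subdomains could be meshed independently.

The closest work is Sastry's~\cite{S18}, which he later extended to three
dimensions~\cite{S21}. I know of no other proof of his theorem. The algorithm
and the bounds in Lemma~\ref{lem:split} are his. So are two estimates that I
reprove in a line each: one for the feature size in a diametral disk and one
for the longest edge of a skinny triangle. My contribution is to show that the
constant $B$ of the splitting is itself preserved by Ruppert's induction, and
to derive everything else from this.

\subsection{Managing Small Input Angles}

Near small input angles, some skinny triangles cannot be avoided~\cite{S02}.
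Miller, Pav, and Walkington~\cite{MPW05} split segments on concentric circles,
following Ruppert, and leave the triangles across a small angle $\phi$ alone.
They proved the lower bound $\arctan(\sin\phi/(2-\cos\phi))$, and I use their
comparison triangle. Sastry observed that his splitting becomes concentric in
the limit. Lemma~\ref{lem:align} is a quantitative form of that observation.

\section{Background}

\subsection{Meshes and Visibility}

The {\em features} of the PSLG are its finitely many vertices and closed
segments. A segment meets other features only at its end points, which are
input vertices. The domain $\Omega$ is a compact region that is bounded by
segments and contains the PSLG. An {\em input angle} is the angle, in
$(0,\pi]$, between two segments with a common end point.

The algorithm cuts the segments into {\em subsegments}. The input vertices and
the cut points are the {\em initial} vertices, and all later ones are
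{\em Steiner} vertices. A {\em mesh} is a triangulation of $\Omega$ on the
current vertices in which every subsegment is an edge. Two points {\em see}
each other if the open line segment between them meets no subsegment.

A mesh is {\em truly Delaunay} if no open circumdisk contains a vertex. It is
{\em constrained Delaunay} if the open circumdisk of each triangle contains no
vertex seen from an interior point of that triangle. Thus, a truly Delaunay
mesh is also constrained Delaunay. The {\em diametral disk} of a subsegment
$ab$ is the closed disk with diameter $ab$. {\em Gabriel's condition} says that
no such disk contains a vertex other than its own $a$ and $b$.

I use two textbook facts~\cite{CDS12}. A constrained Delaunay mesh always
exists. Under Gabriel's condition, every Delaunay triangulation of the vertices
has all subsegments as edges, so its triangles in $\Omega$ form a truly
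Delaunay mesh. The next fact is also standard, but I include its proof. It is
trivial for truly Delaunay meshes.

\begin{lemma}\label{lem:see}
Let $D$ be the open circumdisk of a triangle of a constrained Delaunay mesh,
and let $y\in D$ be seen from an interior point $x$ of the triangle.
\begin{enumerate}
\item[(a)] If $y$ lies on a subsegment, neither end of that subsegment is in $D$.
\item[(b)] If $y$ lies on no subsegment, no vertex seen from $y$ is in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $y$ is not a vertex. Suppose the vertex $z\in D$ is a
counterexample. After moving $x$ slightly, we may assume that it is not
collinear with two vertices or with $y$ and a vertex. Among the vertices in the
triangle $xyz\subset D$, let $z'$ minimize $\angle yxz'$. The part $T$ of $xyz$
between the rays $xy$ and $xz'$ contains no other vertex. Since $z'\in D$, some
subsegment crosses $xz'$ and enters the interior of $T$. It cannot end in $T$.
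Nor can it leave through $xy$ or $yz$, because the only subsegment that can
meet these sides away from $z$ is the one in (a), which runs along $yz$. This
is a contradiction.
\end{proof}

\subsection{Skinny Triangles and Off-Centers}

Fix the desired minimum angle $0<\theta^*<\pi/6$, and put
\[
\alpha=\frac{1}{2\sin\theta^*}>1,\qquad \kappa=\frac{\alpha}{\alpha-1}>1 .
\]
A triangle is {\em skinny} if it has an angle below $\theta^*$. Equivalently,
its circumradius exceeds $\alpha$ times its shortest edge.

Let $t$ be skinny, with circumcenter $c$ and shortest edge $pq$ (ties are
broken arbitrarily). Let $m$ be the midpoint of $pq$. The angle opposite $pq$
is acute, so the ray from $m$ through $c$ starts into the interior of $t$. The
{\em off-center} is the point of this ray at which $pq$ subtends the angle
$\theta^*$. Its distance from $m$ is
\begin{equation}\label{eq:off}
\tfrac12|pq|\cot(\theta^*/2)=(1+\cos\theta^*)\,\alpha|pq|\ \ge\ \tfrac32\alpha|pq| .
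\end{equation}
The {\em Steiner vertex of $t$} is the off-center or the circumcenter,
whichever is nearer to $m$ (see Fig.~\ref{fig:both}(a)). It {\em encroaches}
upon a subsegment if that subsegment separates it from $t$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.7]
  \draw (0,3) circle (3.041);
  \draw[dashed] (0,2.255) circle (2.255);
  \draw[thick] (-0.5,0) -- (0.5,0) -- (2.634,4.52) -- cycle;
  \draw[dotted] (0,0) -- (0,3);
  \fill (0,3) circle (0.06) node[left] {$c$};
  \fill (0,2.255) circle (0.06) node[left] {$v$};
  \node[below left] at (-0.5,0) {$p$};
  \node[below right] at (0.5,0) {$q$};
  \node[below] at (0,-0.05) {$m$};
  \node at (-1.2,5.1) {$D$};
  \node at (0,-1.3) {(a)};
\end{tikzpicture}
\hspace{1.2cm}
\begin{tikzpicture}[scale=1]
  \draw[line width=0.5mm] (18:6) -- (0,0) -- (6,0);
  \foreach \r in {1.7,3.4,5.1} {\fill (\r,0) circle (0.07); \fill (18:\r) circle (0.07);}
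  \draw (3.4,0) -- (18:3.4);
  \draw[dashed] (1.7,0) -- (18:3.4) -- (5.1,0);
  \node[left] at (0,0) {$o$};
  \node at (9:1.15) {\small$\phi$};
  \node at (1.7,-0.35) {$p^-$};
  \node at (3.4,-0.4) {$p$};
  \node at (5.1,-0.35) {$p^+$};
  \node[above] at (18:3.4) {$q$};
  \node at (3,-1.9) {(b)};
\end{tikzpicture}
\caption{(a) An off-center $v$. The disk about $v$ through $m$ lies in the
circumdisk $D$. (b) An edge $pq$ across a small angle. For a fine splitting,
the triangle $opq$ is nearly isosceles.}
\label{fig:both}
\end{figure}

\subsection{The Local Feature Size and Size Optimality}

The {\em local feature size} $F(x)$ is the radius of the smallest closed disk
about $x$ that meets two disjoint features. It is positive, and
$|F(x)-F(y)|\le|xy|$. As in~\cite{S18}, a mesh is {\em size optimal} if the
ratio $F(p)/|pq|$ is bounded over its edges $pq$ by a constant that depends
only on $\theta^*$ and, for edges across small angles, on those angles.

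The refinement starts from a splitting for which
\begin{equation}\label{eq:AB}
A\le \frac{F(p)}{|pq|}\le B
\qquad\text{for every subsegment $pq$ and either end $p$,}
\end{equation}
where $A$ and $B$ are positive constants. I write $R=B/A$.

\subsection{Triangles ``Across'' a Small Angle}

I keep Sastry's definitions. An input angle is {\em small} if it is at most
$\arccos(1/(2R))$, a threshold that lies in $[\pi/3,\pi/2)$. A pair of distinct
vertices $p,q$ is {\em across} a small angle if they lie on the two segments
that form the angle and
\[
B|pq|<\max\{F(p),F(q)\}.
\]
A skinny triangle is across a small angle if its shortest edge is.

\section{The Advancing Front Algorithm}

\subsection{Splitting the Segments}

Parameterize the $i$th segment $L_i$ by arc length. Sastry solves the
differential equation $M'=F(M)$ along $L_i$ and cuts at equal steps of time.
Equivalently, choose an integer $n^*\ge1$, and put
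\[
t_i=\int_{L_i}\frac{ds}{F},\qquad N=\frac{n^*}{\min_i t_i},\qquad
n_i=\lfloor Nt_i\rfloor .
\]
Then cut $L_i$ into $n_i$ subsegments on which $\int ds/F$ has the same value.
How $F$ and these integrals are computed plays no part in the analysis.

\subsection{Inserting the Steiner Vertices}

Construct the truly or the constrained Delaunay mesh of the initial vertices.
While some skinny triangle is not across a small angle, choose such a triangle,
insert its Steiner vertex, and retriangulate. Sastry chooses a triangle whose
shortest edge is as short as possible. I allow any choice.

\subsection{The Condition on the Splitting}

Put $\lambda=\sqrt2$ for truly Delaunay meshes and $\lambda=2\cos\theta^*$ for
constrained ones. In both cases, $\sqrt2\le\lambda\le2\cos\theta^*$. I require
\begin{equation}\label{eq:cond}
\kappa\ \le\ B\ <\ \lambda\Bigl(A-\frac1{\sqrt2}\Bigr).
\end{equation}
This is weaker than what Sastry requires. The hypotheses of his Theorems~5.11
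and~5.16 include $B+\kappa+2\le\lambda A$. Since $\lambda<2$ and $A\le B$, that
inequality gives $\kappa<B$ and $B<\lambda A-\sqrt2$, and
hence~\eqref{eq:cond}.

\section{An Analysis of the Algorithm}

I first check that the splitting can be made to satisfy~\eqref{eq:AB}
and~\eqref{eq:cond}. I then prove the three observations of Section~1 and
deduce the main theorem. Finally, I bound the angles of the triangles that the
algorithm leaves alone.

\subsection{Splitting the PSLG Segments}

\begin{lemma}\label{lem:split}
The splitting satisfies~\eqref{eq:AB} with $A=N-1-1/(2\ln2)$ and $B=N+1$.
\end{lemma}

\begin{proof}
The ends of a segment of length $\ell$ are disjoint features, so
$F(s)\le\max\{s,\ell-s\}$ along it. Hence $t_i\ge2\ln2$. By the mean value
theorem, a subsegment $pq$ of $L_i$ contains a point $\xi$ with
$F(\xi)/|pq|=n_i/t_i$, and this number lies between $N-1/t_i$ and $N$. Finally,
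$|F(p)-F(\xi)|\le|pq|$.
\end{proof}

Thus $B-A<3$, so~\eqref{eq:cond} holds for both kinds of mesh once
$B\ge\max\{\kappa,13\}$. Raising $n^*$ by one raises $B$ by less than one.
Therefore, this or any larger lower bound on $B$ can be met with an excess of
less than one, whatever the PSLG.

\subsection{Conditions for No Encroachment}

Assume~\eqref{eq:AB} and~\eqref{eq:cond} from now on. A pair of distinct points
$p,q$, or an edge $pq$, is {\em crowded} if
\[
B|pq|<\min\{F(p),F(q)\}.
\]

\begin{lemma}\label{lem:initial}
Let $p$ and $q$ be distinct initial vertices.
\begin{enumerate}
\item[(a)] If they lie on a common segment, then $F(p)\le B|pq|$.
\item[(b)] If they are crowded, they are across a small angle $\phi<\pi/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply~\eqref{eq:AB} to the subsegment that leaves $p$ toward $q$.

For (b), we have $|pq|<F(p)$, so every feature through $p$ meets every feature
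through $q$. By (a), no segment contains both points. Hence neither is an input
vertex, and they lie on two segments with a common end $o$. By (a) again,
$B|pq|<F(p)\le B|op|$, and likewise $|pq|<|oq|$. So $pq$ is strictly the
shortest side of the triangle $opq$, and the angle at $o$ is less than $\pi/3$.
\end{proof}

\begin{lemma}\label{lem:disk}
Two distinct points $p,q$ in the diametral disk of a subsegment $ab$ are
crowded if $\lambda|pq|\le|ab|$. In particular, when $\lambda=\sqrt2$, every
point of the disk other than $a$ and $b$ forms a crowded pair with $a$ or $b$.
\end{lemma}

\begin{proof}
Every point of the disk is within $|ab|/\sqrt2$ of $a$ or $b$. So, throughout
the disk, $F\ge(A-1/\sqrt2)|ab|>B|ab|/\lambda\ge B|pq|$.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $t$ be a skinny triangle of a constrained Delaunay mesh whose shortest edge
$pq$ is not crowded. Let $D$ be its open circumdisk and $v$ its Steiner vertex.
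\begin{enumerate}
\item[(a)] The point $v$ lies on no subsegment and is seen from an interior
point of $t$. Thus, it lies in $\Omega$ and does not encroach.
\item[(b)] $F(v)\le B|vz|$ for every point $z\notin D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $l=|pq|$, and let $m$ and $c$ be as in Section~3.2.

(a) Take an interior point $x$ of $t$ between $m$ and $v$. It suffices to show
that the closed segment from $x$ to $c$ meets no subsegment. Suppose it does,
and let $ab$ be the first that it meets. By Lemma~\ref{lem:see}(a), $ab$
contains a whole chord of $D$. The triangle lies on one side of this chord, and
$c$ lies on the chord or on the other side. So $t$ lies in a cap no larger than
half of $D$, and hence in the diametral disk of $ab$. In particular, its
longest edge has length $L\le|ab|$. If $\theta<\theta^*$ is the smallest angle
of $t$, the largest angle lies in $[\pi/3,\pi-2\theta]$. By the sine rule,
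\[
\frac{|ab|}{l}\ge\frac Ll\ge\frac{\sin2\theta}{\sin\theta}=2\cos\theta>\lambda .
\]
Lemma~\ref{lem:disk} now makes $pq$ crowded, a contradiction.

(b) Since $pq$ is not crowded, we may assume that $F(p)\le Bl$. If $v=c$, let
$r$ be the circumradius. Then $r\ge\alpha l$ and
\[
F(v)\le F(p)+|pv|\le Bl+r\le(B/\alpha+1)\,r .
\]
Otherwise, let $r=|vm|$. Then $r\ge\frac32\alpha l$ by~\eqref{eq:off}, and,
since $B>1$,
\[
F(v)\le Bl+\tfrac12l+r\le\tfrac32Bl+r\le(B/\alpha+1)\,r .
\]
In both cases, the open disk of radius $r$ about $v$ lies in $D$ (in the
second, because $|cv|+r=|cm|$). So $r\le|vz|$. Finally, $B/\alpha+1\le B$ is
just the condition $\kappa\le B$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<\theta^*<\pi/6$, and let the splitting satisfy~\eqref{eq:AB}
and~\eqref{eq:cond}. In the truly Delaunay case, suppose also that the initial
vertices satisfy Gabriel's condition; this is automatic if no input angle is
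less than $\pi/3$. Then, in any order of insertion, no Steiner vertex
encroaches, and the algorithm terminates with a truly or constrained Delaunay
mesh, respectively, that has the following properties.
\begin{enumerate}
\item[(a)] Every triangle that is not across a small angle has all its angles
at least $\theta^*$.
\item[(b)] Every edge $pq$ either satisfies $F(p)\le(B+1)|pq|$, or is across a
small angle $\phi<\pi/3$ and satisfies $F(p)\le B|pq|/\sin\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The remark on Gabriel's condition follows from Lemmas~\ref{lem:disk}
and~\ref{lem:initial}(b). I claim that the following holds at all times.
\begin{quote}
{\em Each Steiner vertex lies in $\Omega$ and on no subsegment. It forms no
crowded pair with a vertex that it sees or, in the truly Delaunay case, with
any vertex at all.}
\end{quote}
The claim is vacuous at the start. Suppose it holds now. In the truly Delaunay
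case, Lemma~\ref{lem:disk} keeps all Steiner vertices out of the diametral
disks, so Gabriel's condition still holds. In either case, then, we have a mesh
of the required kind. An edge with a Steiner end is not a subsegment, so its
ends see each other and it is not crowded. By Lemma~\ref{lem:initial}(b),
\begin{equation}\label{eq:star}
\text{every crowded edge is across a small angle $\phi<\pi/3$.}
\end{equation}
Hence Lemma~\ref{lem:insert} applies to whichever triangle the algorithm
chooses. Part (a) of that lemma places the new vertex $v$ as claimed. The
circumdisk contains no vertex seen from $v$, by Lemma~\ref{lem:see}(b), and no
vertex at all in the truly Delaunay case. So part (b) of
Lemma~\ref{lem:insert} proves the rest of the claim.

Two Steiner vertices in the same closed triangle of the initial mesh see each
other, so they are at least $\min_\Omega F/B>0$ apart. There is room for only
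finitely many, and the algorithm terminates. Property (a) is its stopping rule.

If an edge $pq$ is not crowded, then
$F(p)\le\min\{F(p),F(q)\}+|pq|\le(B+1)|pq|$. If it is crowded, let $o$ be the
apex of the angle in~\eqref{eq:star}. Lemma~\ref{lem:initial}(a) gives
$F(p)\le B|op|\le B|pq|/\sin\phi$.
\end{proof}

\subsection{PSLG with Small Angles}

It remains to secure Gabriel's condition at the start and to bound the angles
of the ignored triangles. Let $\phi_0$ be the smallest input angle, and assume
that $B-A\le3$, as in Lemma~\ref{lem:split}. In this subsection, the constants
in $O(\cdot)$ and the meaning of ``large'' depend on $\phi_0$ alone. For a
vertex $p$ in the interior of a segment that leaves $o$, let $p^-$ and $p^+$ be
its neighbors on that segment, toward $o$ and away from $o$ (see
Fig.~\ref{fig:both}(b)).

\begin{lemma}\label{lem:align}
Let $B$ be large, and let $p,q$ be across a small angle $\phi$ with apex $o$.
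Then $p$ and $q$ are interior to their segments, both $\angle opq$ and
$\angle oqp$ equal $(\pi-\phi)/2+O(1/B)$, and $|op^+|/|oq|\le2+O(1/B)$.
\end{lemma}

\begin{proof}
Scale so that $F(o)=B$, and put $K=\lceil2/\sin\phi_0\rceil$. Let
$o=p_0,p_1,\dots$ and $o=q_0,q_1,\dots$ be the vertices along the two segments,
each of which has length at least $F(o)=B$. By~\eqref{eq:AB},
\[
\frac{B-|op_i|}{B}\le|p_ip_{i+1}|\le\frac{B+|op_i|}{A}.
\]
By induction, for $i\le K+1$ the vertex $p_i$ exists and $|op_i|=i+O(1/B)$.
The same is true of $q_i$.

Let $\mu=\max\{|op|,|oq|\}$. As the pair is across the angle,
\[
\mu\sin\phi_0\le|pq|<1+\mu/B ,
\]
so $\mu<K$ for large $B$. Also $p,q\ne o$, by Lemma~\ref{lem:initial}(a). Hence
$p=p_j$ and $q=q_k$ with $1\le j,k\le K$. By the cosine rule,
\[
(j-k)^2+4jk\sin^2(\phi/2)=|pq|^2+O(1/B)\le1+O(1/B).
\]
Since $\phi\ge\phi_0$, this forces $j=k$ for large $B$. So $|op|$ and $|oq|$
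are both $k+O(1/B)$, and $|op^+|=k+1+O(1/B)$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:small}
Let $B\ge\kappa$ be large, with $B-A\le3$. Then all hypotheses of
Theorem~\ref{thm:main} hold for both kinds of mesh. In the final mesh, the
angles of a triangle across a small angle $\phi$ lie between
\[
\arctan\Bigl(\frac{\sin\phi}{2-\cos\phi}\Bigr)-O(1/B)
\qquad\text{and}\qquad
\frac\pi2+\frac\phi2+O(1/B).
\]
\end{theorem}

\begin{proof}
Condition~\eqref{eq:cond} holds when $B\ge13$. Suppose an initial vertex $q$
violates Gabriel's condition for a subsegment. By Lemma~\ref{lem:disk}, it
forms a crowded pair with one end $p$ of the subsegment, and this pair is
across a small angle by Lemma~\ref{lem:initial}(b). The other end is $p^-$ or
$p^+$. But $\angle pqp^-\le\angle oqp$ and, by the exterior angle theorem,
$\angle pqp^+<\angle opq$. By Lemma~\ref{lem:align}, both angles are acute. So
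$q$ is outside the diametral disk, a contradiction.

Now let $t=pqw$ be a triangle of the final mesh whose shortest edge $pq$ is
across $\phi$. Let $p'$ be whichever of $p^-$ and $p^+$ lies on the same side
of $pq$ as $w$. Since $pp'$ is an edge of the mesh,
\[
\angle qpw\le\angle qpp'\le\frac\pi2+\frac\phi2+O(1/B)
\]
by Lemma~\ref{lem:align}. The same bound holds at $q$. The angle at $w$ is the
smallest of the three, so the upper bound is proved.

The vertex $p'$ is not in the open circumdisk $D$ of $t$. Otherwise, the points
of $pp'$ near $p$ would lie in $D$. They are seen from the interior points of
$t$ near $p$, and this would contradict Lemma~\ref{lem:see}(a). Therefore,
$\angle pwq\ge\angle pp'q$. If $p'=p^+$, then
\[
\cot\angle pp'q=\frac{|op^+|/|oq|-\cos\phi}{\sin\phi}
\le\frac{2-\cos\phi}{\sin\phi}+O(1/B).
\]
If $p'=p^-$, then $\angle pp'q\ge\phi$, and
$\cot\phi\le(2-\cos\phi)/\sin\phi$. This proves the lower bound.
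\end{proof}

Every small angle is at most $\arccos(1/(2R))=\pi/3+O(1/B)$, and the function
$\sin\phi/(2-\cos\phi)$ increases on $(0,\pi/3]$. The results may therefore be
summarized as follows. For any PSLG and any $\theta^*<\pi/6$, once $B$ exceeds
a bound that depends only on $\theta^*$ and $\phi_0$, the algorithm returns a
size-optimal mesh, truly or constrained Delaunay as desired, in which:
\begin{enumerate}
\item All angles are at least $\theta^*$, except in triangles across a small
angle.
\item In those triangles, all angles are at least
$\arctan(\sin\phi_0/(2-\cos\phi_0))-O(1/B)$.
\item Across a small angle $\phi$, all angles are at most
$\pi/2+\phi/2+O(1/B)$. Consequently, no angle in the mesh exceeds
$\pi-2\theta^*$, which can be made as close to $2\pi/3$ as we wish.
\end{enumerate}

\section{Discussion}

Theorem~\ref{thm:main} contains Theorems~5.11 and~5.16 of~\cite{S18}.
Theorem~\ref{thm:small} gives Theorems~5.20 and~5.21 there, read, as in that
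paper's abstract, as bounds on the triangles across a small angle. The main
saving comes from asking only that the feature size be small enough at
{\em one} end of an edge. A Steiner vertex meets this requirement for all its
new edges at once, with the same constant $B$ as the subsegments. No record of
its ancestry is needed. The same definition singles out the angles below
$\pi/3$, so the threshold for a small angle needs no separate argument.

The constants improve as well. Away from small angles, the bound on $F(p)/|pq|$
falls from $2(B+\kappa+1)$ to $B+1$, and a smaller $B$ is allowed. Take, for
example, a truly Delaunay mesh with $\theta^*=29$ degrees, so that
$\kappa\approx32.9$, and a PSLG with no small angle. With $A$ and $B$ as in
Lemma~\ref{lem:split}, the original conditions give a bound of about $255$,
whereas Theorem~\ref{thm:main} gives a bound below $35$.

Sastry suggested that the priority given to shortest edges might be
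unnecessary, and the proof above confirms that none of these guarantees depends
on it. The priority may still matter for the running time and for the size of
the meshes in practice, which I have not studied. It would be interesting to
know whether a similar invariant shortens the analysis in three
dimensions~\cite{S21}.

\end{document}
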